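\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CF}{\mathcal F}
\newcommand{\CB}{\mathcal B}
\newcommand{\CO}{\mathcal O}
\newcommand{\fE}{\mathfrak E}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\Dn}{\mathsf D}
\newcommand{\Up}{\mathsf U}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\begin{document}

\title{An Exchange Relation for Quasiflags' Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Fix an $n$-dimensional complex vector space $V$, and write $C$ for the
projective line. For $\alpha=(a_1,\dots,a_{n-1})\in\mathbb N^{n-1}$,
Laumon's space $\CQ_\alpha$ parametrizes the flags of subsheaves
$E_1\subset\dots\subset E_{n-1}\subset V\otimes\CO_C$ with $\rk E_i=i$ and
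$\deg E_i=-a_i$. It compactifies the space of degree $\alpha$ maps from $C$
to the flag variety $\CB$ of $V$, and its cohomology is the Intersection
Cohomology of Drinfeld's compactification $\CQ^D_\alpha$.

\subsection{}
Replacing $E_i$ by a subsheaf of colength one is a correspondence between
two Laumon spaces. It defines a pair of adjoint operators $e_i,f_i$ on
$\bigoplus_\alpha H^\bullet(\CQ_\alpha,\mathbb Q)$. M.~Finkelberg and
A.~Kuznetsov \cite{fk} proved that these operators generate an action of
$\sln$, and that the graded character of the module is
$$
\frac{e^{2\rho}\,t^{-\frac12\dim\CB}\sum_{w\in W}t^{\ell(w)}}
{\prod_{\theta\in R^+}(1-te^\theta)(1-t^{-1}e^\theta)}.
$$
This note gives a short proof of their theorem. The character is computed in
\ref{character}, and the action is established in \ref{main}.

\subsection{}
The difficulty lies in the commutator $[e_i,f_i]$ and in the Serre
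relations. In \cite{fk} the commutator is evaluated on Kontsevich's space of
stable maps. The Serre relations are obtained there by finding the
top-dimensional components of a singular incidence variety, which takes a
stratification by defect and dimension estimates based on \cite{ku}. This
approach was extended to other groups in \cite{ffkm}. A second approach
\cite{bf,fffr} localizes to the fixed points of a torus, computes all the
matrix coefficients of $e_i$ and $f_i$ (they turn out to be the
Gelfand--Tsetlin coefficients), and reduces the relations to identities
between rational functions.

We show that the commutator and the Serre relations are cases of {\em one}
identity. Allow flags whose steps have arbitrary ranks and degrees. Let
$\Dn_\mu$ shrink a step, and let $\Up_\mu$ enlarge it, by a sheaf of
numerical type $\mu$. If $\sigma$ is the type of a skyscraper sheaf, then
under a condition on ranks
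$$
\Up_\mu\Dn_\sigma-\Dn_\sigma\Up_\mu=c\,\Up_{\mu-\sigma},\qquad c\in\mathbb Z.
$$
The reason is that the two products agree unless the old step is contained
in the new one, and the locus where this happens is again an irreducible
space of flags. For $\mu=\sigma$ we get the commutator, and for $\mu$ of
rank one we get both Serre relations. Every dimension needed is read off from
the Euler form. The argument uses no stratification, no stable maps and no
matrix coefficients.

\subsection{}
Several ingredients are borrowed. The identity is an analogue of the
``square switch'' for webs, and the way it implies the Serre relations is
taken from S.~Cautis, J.~Kamnitzer and S.~Morrison
(\cite{ckm}, Lemma~2.2.1). Comparing two products of correspondences by
passing from an intersection of subsheaves to their sum is the device of
\cite{fk},~3.6; see also \cite{na}. Smoothness of the spaces of flags is due
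to G.~Laumon \cite{la1}, and it was used to prove transversality in
\cite{bf}. Operators which insert and forget a step appear in the Schur
algebras of curves \cite{mm,sy}, and related actions for flags of subsheaves
of full rank are constructed in \cite{mn,ka}. The contribution of this note
is the exchange relation with $\mu$ of arbitrary rank, which makes the
argument for webs available on Laumon's spaces.

The Betti numbers go back to \cite{la2}. We compute them with a torus action,
as in \cite{ch,mr}. Centering the grading leaves only the difference between
the numbers of positive and negative weights to be found. This difference
telescopes, and a classical identity of Macdonald \cite{ma} then replaces
the combinatorial induction of \cite{ch}.

\subsection{}
No statement of \cite{fk} is used below. We rely on the standard facts about
stacks of sheaves, torus actions and intersection products stated in
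\ref{stacks}, \ref{bb} and \ref{fulton}, and on Serre's presentation of
$\sln$. The smallness theorem of \cite{ku} enters only in \ref{IC}, where it
translates the answer into Intersection Cohomology, as it does in \cite{fk}.

\section{Flags of subsheaves and their cohomology}

\subsection{Notations}

\subsubsection{}
Cohomology has rational coefficients. We regard $I=\{1,\dots,n-1\}$ as the
set of simple coroots of $SL_n$, so that $\alpha=\sum a_ii\in\mathbb N[I]$,
and we put $a_0=a_n=0$. The set $R^+$ of positive coroots consists of the
elements $\theta_{jk}=j+(j+1)+\dots+(k-1)\in\mathbb N[I]$ for
$1\le j<k\le n$. Their sum is $2\rho$. If $i'$ is the simple root dual to
$i$, then
$$
\langle i',\alpha+2\rho\rangle=2+2a_i-a_{i-1}-a_{i+1}.
$$
The Weyl group $W=S_n$ has length function $\ell$.

\subsubsection{}
The {\em type} of a coherent sheaf on $C$ is the pair
$(\text{rank},\text{degree})\in\mathbb Z^2$. The Euler form
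$\dim\Hom-\dim\Ext^1$ is $\chi((r,d),(r',d'))=rr'+rd'-dr'$. The type
$\sigma=(0,1)$ of a sheaf of length one satisfies
\begin{equation}\label{skew}
\chi(g,\sigma)=\rk g=-\chi(\sigma,g).
\end{equation}

\subsubsection{}
Given types $g_1,\dots,g_m$ with sum $(n,0)$, let $\CF(g_1,\dots,g_m)$ be the
projective flag Quot scheme of chains
$$
0=E_0\subset E_1\subset\dots\subset E_m=V\otimes\CO_C
$$
in which $G_k=E_k/E_{k-1}$ has type $g_k$. In families the $G_k$ are flat
over the base. We call the $E_k$ {\em steps} and the $G_k$ {\em pieces}.
Pieces may have torsion. A piece of type $0$ repeats a step and does not
change the scheme. Put
$$
\delta(g_1,\dots,g_m)=\sum_{j<k}\chi(g_j,g_k).
$$
Thus {\em replacing an entry $g+g'$ by the two entries $g,g'$ adds
$\chi(g,g')$ to $\delta$.} Laumon's space $\CQ_\alpha$ is
$\CF(g_1,\dots,g_n)$ with $g_k=(1,a_{k-1}-a_k)$.

\subsection{}\label{stacks}
We recall two standard facts about sheaves on a smooth projective curve (see
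\cite{ho}, Appendix, and \cite{ghs},~\S3). The stack $\Coh_g$ of sheaves $G$
of type $g$, if nonempty, is smooth and irreducible, with tangent complex
$\RHom(G,G)[1]$ and dimension $-\chi(g,g)$. The stack of exact sequences
$0\to G'\to G\to G''\to0$ is the vector bundle stack over
$\Coh_{g'}\times\Coh_{g''}$ attached to $\RHom(G'',G')[1]$; in particular it
is smooth over this product, with irreducible fibers. In families, $\RHom$ is
always taken along $C$.

{\bf Lemma} (cf.\ \cite{la1}, 2.10). {\em If $\CF=\CF(g_1,\dots,g_m)$ is
nonempty, it is smooth and irreducible of dimension $\delta(g_1,\dots,g_m)$.
The map $(G_1,\dots,G_m):\CF\to\prod_k\Coh_{g_k}$ is smooth, and in the
$GL(V)$-equivariant $K$-group of $\CF$}
\begin{equation}\label{tangent}
T_\CF=\sum_{j<k}\RHom(G_j,G_k).
\end{equation}

{\em Proof.} The stack of filtered sheaves with pieces of types
$g_1,\dots,g_m$ is a tower of vector bundle stacks over $\prod\Coh_{g_k}$.
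So it is irreducible and smooth over this product, and its tangent class is
$-\sum_{j\ge k}\RHom(G_j,G_k)$. The total sheaf $E_m$ is trivial if and only
if $H^0(E_m(-1))=0$, which is an open condition. The scheme $\CF$ is a
$GL(V)$-torsor over this open substack. Passing to the torsor adds
$\End V=\RHom(E_m,E_m)=\sum_{j,k}\RHom(G_j,G_k)$ to the tangent class.
$\Box$

Since smooth maps are open, the pieces of a general flag are general: those
of rank one are line bundles, and those of rank zero are sums of length one
sheaves, all at different points of $C$.

\subsection{}\label{bb}
For a smooth projective variety $X$ put
$P(X)=\sum_m\dim H^m(X)\,t^{(m-\dim X)/2}$. Suppose that $\mathbb C^*$ acts
on $X$. For a component $Y$ of the fixed locus, let $n_\pm(Y)$ be the numbers
of positive and negative weights in $T_X|_Y$. By the theorem of
Bia\l ynicki-Birula \cite{bb}, $X$ is a disjoint union of bundles of affine
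spaces of rank $n_+(Y)$ over the components $Y$, and
\begin{equation}\label{BB}
P(X)=\sum_Yt^{(n_+(Y)-n_-(Y))/2}P(Y).
\end{equation}

\subsection{}\label{fixed}
Choose a basis $v_1,\dots,v_n$ of $V$, and let $\mathbb C^*$ act on $v_j$
with weight $j$. For $w\in W$ and $j<k$, let $\epsilon_{jk}=\pm1$ be the sign
of $w(k)-w(j)$.

{\bf Lemma.} {\em The fixed components of $\CQ_\alpha$ are indexed by
$w\in W$ and the Kostant partitions $\alpha=\sum\kappa_{jk}\theta_{jk}$,
$\kappa_{jk}\in\mathbb N$. The component $(w,\kappa)$ is
$\prod_{j<k}\mathbb P^{\kappa_{jk}}$, and along it}
$$
n_+-n_-=\sum_{j<k}\epsilon_{jk}(1+\kappa_{jk}).
$$

{\em Proof.} An invariant subsheaf is the sum of its weight components. So a
fixed flag has the form $E_i=\bigoplus_{j\le i}\CO(-D_{ij})v_{w(j)}$, with
$w\in W$ and divisors $D_{jj}\ge D_{j+1,j}\ge\dots\ge D_{nj}=0$. It is freely
determined by $w$ and the effective divisors $D_{k-1,j}-D_{kj}$, $j<k$. Put
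$d_{ij}=\deg D_{ij}$ and $\kappa_{jk}=d_{k-1,j}-d_{kj}$. Then
$a_i=\sum_{j\le i<k}\kappa_{jk}$, which gives the list of components.

By \eqref{tangent} the tangent space is $\sum_i\RHom(E_i,G_{i+1})$. Here
$G_{i+1}$ is the sum of $\CO(-D_{i+1,i+1})v_{w(i+1)}$ and, for each $j\le i$,
a torsion sheaf of length $d_{ij}-d_{i+1,j}$ along $v_{w(j)}$. For $j<k$, the
terms going from $v_{w(j)}$ to $v_{w(k)}$ have weight $w(k)-w(j)$ and total
dimension
$$
(1+d_{k-1,j}-d_{kk})+\sum_{k\le i<n}(d_{ik}-d_{i+1,k})=1+d_{k-1,j}.
$$
The terms going back have the opposite weight and total dimension
$\sum_{k\le i<n}(d_{ij}-d_{i+1,j})=d_{kj}$. The difference is
$1+\kappa_{jk}$. $\Box$

\subsubsection{Corollary}\label{cells}
(\cite{fk}, 2.9.) {\em The space $\CQ_\alpha$ has a decomposition into affine
cells indexed by the triples $(w,\kappa^0,\kappa^\infty)$, where $w\in W$ and
$\sum(\kappa^0_{jk}+\kappa^\infty_{jk})\theta_{jk}=\alpha$ with
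$\kappa^0_{jk},\kappa^\infty_{jk}\in\mathbb N$. Its odd cohomology vanishes.}

{\em Proof.} Let a second $\mathbb C^*$ rotate $C$. A flag is fixed by both
groups exactly when it is as above with
$D_{k-1,j}-D_{kj}=\kappa^0_{jk}[0]+\kappa^\infty_{jk}[\infty]$. Apply
\ref{bb} to a general one-parameter subgroup of this two-dimensional torus.
$\Box$

\subsection{Theorem}\label{character}
(\cite{fk}, 2.7.)
$$
\sum_{\alpha\in\mathbb N[I]}P(\CQ_\alpha)\,e^{\alpha+2\rho}=
\frac{e^{2\rho}\,t^{-\frac12\dim\CB}\sum_{w\in W}t^{\ell(w)}}
{\prod_{\theta\in R^+}(1-te^\theta)(1-t^{-1}e^\theta)}.
$$

{\em Proof.} For $\epsilon=\pm1$ we have
$$
\sum_{\kappa\ge0}t^{\epsilon(1+\kappa)/2}P(\mathbb P^\kappa)u^\kappa
=\frac{t^{\epsilon/2}}{(1-u)(1-t^\epsilon u)}
=\frac1{(1-tu)(1-t^{-1}u)}\cdot\frac{t^{\epsilon/2}-t^{-\epsilon/2}u}{1-u}.
$$
Write $e^{\theta_{jk}}=y_k/y_j$. By \eqref{BB} and Lemma~\ref{fixed}, the
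series $\sum P(\CQ_\alpha)e^\alpha$ equals
$S/\prod_\theta(1-te^\theta)(1-t^{-1}e^\theta)$, where
$$
S=\sum_{w\in W}\prod_{j<k}
\frac{t^{\epsilon_{jk}/2}-t^{-\epsilon_{jk}/2}e^{\theta_{jk}}}
{1-e^{\theta_{jk}}}
=\sum_{w\in W}\ \prod_{w(j)<w(k)}\frac{t^{1/2}y_j-t^{-1/2}y_k}{y_j-y_k}.
$$
The product of $S$ and $\prod_{j<k}(y_j-y_k)$ is an antisymmetric polynomial
of degree $\binom n2$ in the $y_j$. Hence $S$ does not depend on the $y_j$;
this is Macdonald's identity. Setting all $e^\theta=0$ gives
$S=\sum_wt^{\frac12\dim\CB-\ell(w)}$. Finally, multiplication by the longest
element of $W$ replaces $\ell(w)$ by $\dim\CB-\ell(w)$. $\Box$

\subsection{}\label{IC}
A.~Kuznetsov \cite{ku} proved that $\CQ_\alpha\to\CQ^D_\alpha$ is a small
resolution. Therefore
$H^\bullet(\CQ^D_\alpha,IC)=H^{\bullet+\dim\CQ_\alpha}(\CQ_\alpha)$, and the
series of Theorem~\ref{character} is also the generating function of the
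Intersection Cohomology of Drinfeld's spaces (\cite{fk}, 2.8).

\section{The exchange relation}

\subsection{}\label{fulton}
We use the following facts from \cite{fu} (1.8, 6.2, 6.3, 7.1, 19.2). Let
$u:X\to Y$ and $v:X'\to Y$ be morphisms of smooth irreducible projective
varieties. The {\em expected dimension} of $Z=X\times_YX'$ is
$d=\dim X+\dim X'-\dim Y$. The operator $v^*u_*$ is given by the image in
$X\times X'$ of the refined intersection class $\zeta\in A_d(Z)$. On an open
subscheme of $Z$ which is smooth of pure dimension $d$, this class restricts
to the fundamental class.

If $\Sigma_0$ is closed in $\Sigma$, the sequence
$A_d(\Sigma_0)\to A_d(\Sigma)\to A_d(\Sigma\setminus\Sigma_0)$ is exact. If
$q$ embeds a smooth divisor in a smooth variety, then $q^*q_*1$ is the first
Chern class of the normal bundle.

\subsection{}\label{commute}
Forgetting a step $X$ is a morphism between two spaces of flags. We denote
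the pull-back in cohomology by $X^+$ (``insert $X$'') and the push-forward by
$X^-$ (``forget $X$''). Operators are composed from right to left, and an
operator which passes through an empty space is zero.

{\bf Lemma.} {\em We have $X^+Y^+=Y^+X^+$ and $X^-Y^-=Y^-X^-$. If a third step
of the flag lies between $X$ and $Y$, then also $X^+Y^-=Y^-X^+$.}

{\em Proof.} The first two equalities are functoriality. In the third case
$X$ and $Y$ subdivide different pieces of the flag which contains neither.
So the fiber product of the two forgetful maps is the space of flags
containing both. It is smooth by Lemma~\ref{stacks}. It has the expected
dimension, because each subdivision adds its own term to $\delta$. $\Box$

\subsection{}\label{exchange}
Consider three consecutive steps $A\subset M\subset B$. In the symbols $\CF$
and $\delta$ we now display only the types of the pieces between $A$ and $B$;
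the other types are fixed. For a type $\mu$ we define two operators acting on
the step $M$:
\begin{align*}
\Dn_\mu&=M^-K^+,&&\text{where $A\subset K\subset M$ and $M/K$ has type $\mu$;}\\
\Up_\mu&=M^-J^+,&&\text{where $M\subset J\subset B$ and $J/M$ has type $\mu$.}
\end{align*}
Note that $\Dn_0=\Up_0=1$.

{\bf Proposition.} {\em Let $\lambda,\mu,\nu$ be types with
$\rk\lambda=\rk\nu$.

a) There is an integer $c$ such that
$$
\Up_\mu\Dn_\sigma-\Dn_\sigma\Up_\mu=c\,\Up_{\mu-\sigma}
$$
as operators from $H^\bullet(\CF(\lambda+\sigma,\mu+\nu))$ to
$H^\bullet(\CF(\lambda+\mu,\sigma+\nu))$.

b) If $\lambda=(k-1)\sigma$ and $\nu=(l-1)\sigma$ with $k,l\ge1$, one can take
$c=k-l$.

c) If $\rk\lambda=1$ and $\mu=\sigma$, one can take
$c=2+\deg\nu-\deg\lambda$.}

{\em Proof.} a) Call the moving step $M$ in the source and $N$ in the target.
Let $\Sigma$ be the scheme of pairs of such flags in which all the other
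steps coincide. By \ref{fulton}, the products $\Up_\mu\Dn_\sigma$ and
$\Dn_\sigma\Up_\mu$ are given by the push-forwards to $\Sigma$ of the refined
classes of the fiber products
$$
Z_1=\{M\supset K\subset N\},\qquad Z_2=\{M\subset J\supset N\}.
$$
Here $M/K$ and $J/N$ have type $\sigma$, while $N/K$ and $J/M$ have type
$\mu$. The expected dimensions of $Z_1$ and $Z_2$ are
\begin{gather*}
\delta(\lambda,\sigma+\mu+\nu)+\chi(\sigma,\mu+\nu)+\chi(\mu,\sigma+\nu),\\
\delta(\lambda+\sigma+\mu,\nu)+\chi(\lambda+\sigma,\mu)+\chi(\lambda+\mu,\sigma).
\end{gather*}
Since $\chi(\sigma,\mu)+\chi(\mu,\sigma)=0$, both are equal to
$d:=\delta(\lambda,\sigma+\mu,\nu)$.

Let $\Sigma_0\subset\Sigma$ be the closed subscheme where $M\subset N$. This
is $\CF(\lambda+\sigma,\mu-\sigma,\sigma+\nu)$, the correspondence which
defines $\Up_{\mu-\sigma}$. If nonempty, it is irreducible of dimension $d$.
Indeed, by \eqref{skew} the number
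$\delta(\lambda,\sigma,\mu-\sigma,\sigma,\nu)$ equals both $d$ and
$\dim\Sigma_0+\rk\lambda-\rk\nu$.

Suppose now that $M\not\subset N$. A sheaf of length one is simple. So the map
$M/K\oplus N/K\to B/K$ is injective at each such point of $Z_1$, and the map
$M/A\to J/N$ is surjective at each such point of $Z_2$. In families, the
cokernel of the first map and the kernel of the second are therefore flat.
Thus $J=M+N$ and $K=M\cap N$ define mutually inverse isomorphisms between
$Z_1$ and $Z_2$ over $\Sigma\setminus\Sigma_0$. Both become the scheme of
flags $A\subset K\subset J\subset B$ with a decomposition
$J/K=M/K\oplus N/K$, that is,
$$
Z^\circ=\CF(\lambda,\sigma+\mu,\nu)\times_{\Coh_{\sigma+\mu}}
(\Coh_\sigma\times\Coh_\mu).
$$
By Lemma~\ref{stacks} the first factor is smooth over $\Coh_{\sigma+\mu}$.
So $Z^\circ$ is smooth of pure dimension
$$
d+\chi(\sigma+\mu,\sigma+\mu)-\chi(\sigma,\sigma)-\chi(\mu,\mu)=d,
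$$
and both refined classes restrict to $[Z^\circ]$. The difference of their
push-forwards is then a class in $A_d(\Sigma)$ which vanishes outside
$\Sigma_0$. Hence it equals $c\,[\Sigma_0]$ for some $c\in\mathbb Z$.

b) We may assume that $\Sigma_0\neq\emptyset$. The sheaves $M/A$ and $B/N$
have lengths $k$ and $l$. Restrict to the open subscheme of $\Sigma$ where
their supports are disjoint. There the map $M/A\to B/N$ vanishes, also in
families, so that $M\subset N$. Thus $Z_1$ and $Z_2$ restrict to open
subschemes of
$$
\CF(\lambda,\sigma,\mu-\sigma,\sigma+\nu)\qquad\text{and}\qquad
\CF(\lambda+\sigma,\mu-\sigma,\sigma,\nu).
$$
These are smooth of dimension $d$, since $\chi$ vanishes on pairs of types of
rank zero. So $c$ is the difference of their degrees over $\Sigma_0$. At a
general point of $\Sigma_0$ the sheaves $M/A$ and $B/N$ are supported at
$k+l$ distinct points. There are then $k$ choices for $K$ and $l$ choices for
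$J$.

c) Here $\Up_{\mu-\sigma}=1$, and we may assume that the source is nonempty.
Apply a) to the unit class. The operator $\Up_\sigma$ lowers the
cohomological degree by $2\chi(\lambda+\sigma,\sigma)=2$, so it kills $1$.
Hence $c=p_*q^*q_*1$, where $p$ and $q$ forget respectively $K$ and $M$ on
$$
X=\CF(\lambda,\sigma,\sigma+\nu)=\{A\subset K\subset M\subset B\}.
$$
In other words, $c$ is the degree of $q^*q_*1$ on a general fiber $\Gamma$ of
$p$. For such a fiber $L=M/A$ and $L'=B/M$ are line bundles, and
$\Gamma\cong C$, the point $x$ corresponding to $K/A=L(-x)$.

At a point of $\Gamma$, the sheaf $M/K$ is the only subsheaf of length one in
$B/K$, and $\Hom(M/K,B/M)=0$. So the fibers of $q$ over $q(\Gamma)$ are single
reduced points. As $q$ is proper, it is a closed embedding over a
neighbourhood of $q(\Gamma)$. By \eqref{tangent} its normal bundle has the
class $-\RHom(M/K,B/M)$. On $\Gamma$ this is the line bundle with fibers
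$\Ext^1(L|_x,L')$, namely $T_C\otimes L^{-1}\otimes L'$. Its degree is
$2+\deg\nu-\deg\lambda$. $\Box$

\section{Simple correspondences}

\subsection{}
The simple correspondence
$\fE^\alpha_i\subset\CQ_\alpha\times\CQ_{\alpha+i}$ consists of the pairs
$(E_\bullet,E'_\bullet)$ with $E'_i\subset E_i$ and $E'_j=E_j$ for $j\ne i$.
It is the space $\CF(g_1,\dots,g_i-\sigma,\sigma,g_{i+1},\dots,g_n)$, so it is
smooth and irreducible of dimension $\dim\CQ_\alpha+1$. In particular it
coincides with its top-dimensional component, which is the cycle used in
\cite{fk}. It defines the operators
$$
e_i:\ H^\bullet(\CQ_\alpha)\rightleftharpoons H^\bullet(\CQ_{\alpha+i})\ :f_i,
$$
which are adjoint for the Poincar\'e pairing. They are $\Dn_\sigma$ and
$\Up_\sigma$ acting on the $i$-th step. We let $h_i$ act on
$H^\bullet(\CQ_\alpha)$ by the scalar $\langle i',\alpha+2\rho\rangle$.

\subsection{Proposition}\label{commutators}
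{\em a) $e_ie_j=e_je_i$ for $|i-j|>1$, and $e_if_j=f_je_i$ for $i\ne j$.

b) $f_ie_i-e_if_i=h_i$.}

{\em Proof.} a) Write $e_i=M^-K^+$, and write the other operator as $X^-Y^+$,
where $X$ and $Y$ are the old and the new $j$-th step. If $|i-j|>1$, an
untouched step separates $K,M$ from $X,Y$. For $f_{i+1}$ the steps are ordered
as $K\subset M\subset X\subset Y$, and for $f_{i-1}$ as
$X\subset Y\subset K\subset M$. In each case Lemma~\ref{commute} allows us to
interchange the two middle factors in $X^-Y^+M^-K^+$ and in $M^-K^+X^-Y^+$.
So both products equal $X^-M^-Y^+K^+$.

b) Apply \ref{exchange}~c) with $\lambda=g_i-\sigma$ and
$\nu=g_{i+1}-\sigma$. It gives $c=2+(a_i-a_{i+1})-(a_{i-1}-a_i)$. $\Box$

\subsection{Proposition}\label{serre}
{\em If $|i-j|=1$, then $e_i^2e_j-2e_ie_je_i+e_je_i^2=0$.}

{\em Proof.} Let $e_i^{[k]}$ be the operator $\Dn_{k\sigma}$ acting on the
$i$-th step. For $A\subset K\subset M$ with both pieces of length one,
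Lemma~\ref{commute} gives
$$
e_i^2=(K^-A^+)(M^-K^+)=M^-(K^-K^+)A^+=2e_i^{[2]}.
$$
Indeed, a general $M/A$ is supported at two points, so forgetting $K$ is a
generically finite map of degree two.

Now let $j=i+1$ and $k,l\ge1$. Denote the $i$-th step by $M$ and the $j$-th
step by $B$. We insert a step $A\subset M$ of colength $k$, apply the identity
\ref{exchange}~b) between $A$ and $B$ with $\mu=g_j-(l-1)\sigma$, and then
forget $B$. In the notations of \ref{exchange}, the step $K$ has colength $1$
in $M$, while $J$ and $N$ have colengths $l-1$ and $l$ in $B$. Moving $A^+$
to the left and $B^-$ to the right, we rewrite the three terms of the identity
as follows:
\begin{align*}
B^-(K^-N^+M^-K^+)A^+&=(K^-A^+)(B^-N^+)(M^-K^+)=e_i^{[k-1]}e_j^{[l]}e_i,\\
B^-(J^-N^+M^-J^+)A^+&=(J^-N^+)(M^-A^+)(B^-J^+)=e_je_i^{[k]}e_j^{[l-1]},\\
B^-(M^-N^+)A^+&=(M^-A^+)(B^-N^+)=e_i^{[k]}e_j^{[l]}.
\end{align*}
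Each move is an instance of Lemma~\ref{commute}. The separating step is $K$ in
the first line, $J$ in the second, and $M$ in the third. We conclude that
$$
e_i^{[k-1]}e_j^{[l]}e_i-e_je_i^{[k]}e_j^{[l-1]}=(k-l)\,e_i^{[k]}e_j^{[l]}.
$$
For $(k,l)=(2,1)$ and $(k,l)=(1,2)$ this reads
$$
e_ie_je_i-\tfrac12e_je_i^2=\tfrac12e_i^2e_j,\qquad
\tfrac12e_j^2e_i-e_je_ie_j=-\tfrac12e_ie_j^2.
$$
These are the two Serre relations for the pair $\{i,i+1\}$. $\Box$

\subsection{Theorem}\label{main}
(\cite{fk}, 3.7.) {\em The operators $e_i,-f_i,h_i$ $(i\in I)$ are the
Chevalley generators of an action of $\sln$ on
$\bigoplus_{\alpha\in\mathbb N[I]}H^\bullet(\CQ_\alpha,\mathbb Q)$, with
character}
$$
\frac{|W|\,e^{2\rho}}{\prod_{\theta\in R^+}(1-e^\theta)^2}.
$$

{\em Proof.} The relations $[h_i,h_j]=0$, $[h_i,e_j]=\langle i',j\rangle e_j$
and $[h_i,f_j]=-\langle i',j\rangle f_j$ follow from the definition of $h_i$.
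Proposition~\ref{commutators} gives $[e_i,-f_j]=\delta_{ij}h_i$. The relations
among the $e_i$ are \ref{commutators}~a) and \ref{serre}, and their adjoints
are the relations among the $f_i$. By Serre's theorem these relations present
$\sln$. The weight space of weight $\alpha+2\rho$ is $H^\bullet(\CQ_\alpha)$,
so the character is the series of Theorem~\ref{character} at $t=1$. $\Box$

\subsubsection{Remark}
The sign in front of $f_i$ is not displayed in \cite{fk}. It does not change
the Lie algebra generated by the operators, but the Chevalley relations need
it; in \cite{fffr} it is attached to $e_i$. For example, if $n=2$, then
$\fE^0_1$ is a quadric in $\CQ_1=\mathbb P^3$, and on $H^\bullet(\CQ_0)$ we
have $f_1e_1=2=h_1$, while $e_1f_1=0$.

\end{document}
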